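# An elementary proof of the strong Naor–Schechtman convolution inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiao, Luo, Zanin and Zhou proved a strong form of the Naor–Schechtman convolution inequality for all $1\le p<\infty$, with constant $p-1$ for $p\ge2$. Their proof uses Burkholder's sharp martingale transform theorem and, at $p=1$, a heat semigroup gradient estimate. We give a short self-contained proof of the full theorem that uses neither. For $p\ge 2$ we apply Parseval's identity to a signed power, and the constant $p-1$ comes from Bernoulli's inequality. For $p\le2$ we average a telescoping sum.

## 1. Introduction

Let $m,n\in\mathbb N$, and let $e_1,\dots,e_n$ be the standard generators of $\mathbb Z_m^n$. For $f:\mathbb Z_m^n\to\mathbb R$, write $E_jf(y)=\frac12\big(f(y+e_j)+f(y-e_j)\big)$ and set
$$
F=E_1\cdots E_nf,\qquad f_j=\Big(\prod_{i\ne j}E_i\Big)f,\qquad b_j(y)=f_j(y+e_j)-f_j(y-e_j).
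$$
Throughout, $x\in\mathbb Z_m^n$ and $\varepsilon\in\{-1,1\}^n$ are independent and uniform, and $\|\cdot\|_p$ is the $L_p$ norm in $(x,\varepsilon)$. The two quantities to be compared are
$$
H=F(x+\varepsilon)-F(x-\varepsilon)\qquad\text{and}\qquad R=\sum_{j=1}^n\varepsilon_jb_j(x).
$$
We write $b=(b_1,\dots,b_n)$ and use the Euclidean norm $|\cdot|$ for vectors, so that $\|b\|_p=(\mathbb E|b(x)|^p)^{1/p}$.

**Theorem.** *For all $m,n\in\mathbb N$ and all $f:\mathbb Z_m^n\to\mathbb R$,*
$$
\begin{aligned}
\|H\|_p&\le (p-1)\|b\|_p\le (p-1)\|R\|_p &&(2\le p<\infty),\\
\|H\|_p&\le 2\|b\|_p\le 2\sqrt3\,\|R\|_p &&(1\le p\le 2).
\end{aligned}
$$

### Previous results

Naor and Schechtman [NS, Question 6.1] asked for an inequality of this kind, with an additional term on the right, as a route to the sharp metric $X_p$ inequality. Naor [N] proved the sharp metric $X_p$ inequality by another method and left their question open.

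Jiao, Luo, Zanin and Zhou answered it. Their main theorem [JLZZ, Theorem 1.3] states that $\|H\|_p\le c_p\|R\|_p$ for every $1\le p<\infty$, with $c_p=p-1$ for $p\ge2$. Theirs is the only earlier proof I know of. It has two parts.

- For $1<p<\infty$, they derive a martingale representation of $H$, dualize, and introduce auxiliary random signs. They then apply Burkholder's sharp martingale transform theorem [B], which supplies the constant.
- For $p=1$, they derive a divergence identity and invert the Laplacian of the cube. They then use duality and the heat semigroup gradient formula of Ivanisvili, van Handel and Volberg [IHV].

### What is new

The contribution is the proof, which is complete in Section 2. It uses no martingale inequality, semigroup, or duality. Its tools are Parseval's identity on the cube, the mean value theorem, and the inequalities of Hölder, Minkowski, Jensen and Bernoulli.

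For $p\ge2$ the conclusion is also slightly stronger than the one stated in [JLZZ], since $\|R\|_p$ is replaced by the smaller quantity $\|b\|_p$. Section 3 is not needed for the Theorem. It lowers the constant $p-1$ to $1/(4^{1/p}-1)$, and it recovers the BMO estimate and the explicit constants for $p<2$ given elsewhere in [JLZZ].

The general devices are classical. Inequality (3) below is the Efron–Stein inequality [ES] on the cube. Applying such inequalities to powers is a standard way to bound moments [AS, BBLM]. Averaging a telescoping sum over all orderings goes back at least to Shapley [Sh]. Our use of it is a discrete relative of the interpolation in [IHV]. Random orderings also underlie Areshidze's martingale proofs of the metric $X_p$ and Enflo type inequalities [A1, A2].

## 2. Proof of the Theorem

Both ranges of $p$ start from one identity. For $z\in\mathbb Z_m^n$ and $\sigma=\pm1$,
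$$
F(z+\sigma e_j)-\frac{\sigma}{2}\,b_j(z+\sigma e_j)=f_j(z). \tag{1}
$$
Indeed, $F=E_jf_j$, so the left side equals
$$
\tfrac12\big(f_j(z+2\sigma e_j)+f_j(z)\big)-\tfrac12\big(f_j(z+2\sigma e_j)-f_j(z)\big).
$$

### 2.1. The bound $\|H\|_p\le(p-1)\|b\|_p$ for $p\ge2$

Let $B=\frac12\big(b(x+\varepsilon)+b(x-\varepsilon)\big)$. The points $x\pm\varepsilon$ are uniform, so $\|B\|_p\le\|b\|_p$.

Fix $j$ and put $\varepsilon'=\varepsilon-\varepsilon_je_j$. Subtracting the two instances $(z,\sigma)=(x\pm\varepsilon',\pm\varepsilon_j)$ of (1) gives
$$
H-\varepsilon_jB_j=f_j(x+\varepsilon')-f_j(x-\varepsilon'). \tag{2}
$$
Thus *$H-\varepsilon_jB_j$ does not depend on $\varepsilon_j$.*

If $u,u_1,\dots,u_n$ are real functions on $\{-1,1\}^n$ and $u_j$ does not depend on $\varepsilon_j$, then
$$
\operatorname{Var}u\le\sum_{j=1}^n\mathbb E(u-u_j)^2. \tag{3}
$$
To see this, expand $u=\sum_S\hat u(S)\varepsilon^S$, where $\varepsilon^S=\prod_{i\in S}\varepsilon_i$. Subtracting $u_j$ does not change the coefficients with $j\in S$, so $\mathbb E(u-u_j)^2\ge\sum_{S\ni j}\hat u(S)^2$. Summing over $j$ counts every nonempty $S$ at least once, which proves (3).

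Let $r=p/2\ge1$ and $\phi(t)=|t|^r\operatorname{sgn}t$. For each fixed $x$, apply (3) to
$$
u=\phi(H),\qquad u_j=\phi(H-\varepsilon_jB_j).
$$
Since $H$ is odd in $\varepsilon$, so is $u$. Hence $u$ has mean zero and $\operatorname{Var}u=\mathbb E_\varepsilon|H|^p$. By the mean value theorem,
$$
|u-u_j|\le r\,(|H|+|B|)^{r-1}|B_j|.
$$
Put $\alpha=\|H\|_p$ and $\beta=\|b\|_p$. Averaging (3) over $x$ and using the inequalities of Hölder and Minkowski, we obtain
$$
\alpha^p\le r^2\,\mathbb E\big[(|H|+|B|)^{p-2}|B|^2\big]\le r^2(\alpha+\beta)^{p-2}\beta^2. \tag{4}
$$

We may assume $\alpha+\beta>0$. With $s=\beta/(\alpha+\beta)$, inequality (4) says that $(1-s)^r\le rs$. Bernoulli's inequality gives $(1-s)^r\ge1-rs$. Therefore $1\le 2rs=ps$, which is the claim $\alpha\le(p-1)\beta$.

### 2.2. The bound $\|H\|_p\le2\|b\|_p$ for $1\le p\le2$

For $A\subseteq\{1,\dots,n\}$, put
$$
x_A=x+\sum_{i\in A}\varepsilon_ie_i-\sum_{i\notin A}\varepsilon_ie_i,\qquad R_A=\sum_{j\in A}\varepsilon_jb_j(x).
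$$
If $j\in A$, then $x_A=z+\varepsilon_je_j$ and $x_{A\setminus\{j\}}=z-\varepsilon_je_j$ for a common point $z$. So (1) gives
$$
F(x_A)-F(x_{A\setminus\{j\}})=\frac{\varepsilon_j}{2}\big(b_j(x_A)+b_j(x_{A\setminus\{j\}})\big).
$$

Walk from $x-\varepsilon$ to $x+\varepsilon$, changing the coordinates in an order $j_1,\dots,j_n$. With $A_k=\{j_1,\dots,j_k\}$ and $A_0=\emptyset$, telescoping yields
$$
H=\frac12\sum_{k=1}^n\varepsilon_{j_k}b_{j_k}(x_{A_k})+\frac12\sum_{k=1}^n\varepsilon_{j_k}b_{j_k}(x_{A_{k-1}}). \tag{5}
$$
Now average over all $n!$ orders. The set $A_k$ is uniform among sets of size $k$. Given $A_k$, the index $j_k$ is uniform in $A_k$. Given $A_{k-1}$, it is uniform in $A_{k-1}^c$. Indexing the second sum by the size of this complement, we get
$$
H=\sum_{k=1}^n\frac1k\,\mathbb E_{|A|=k}\sum_{j\in A}\varepsilon_j\,\frac{b_j(x_A)+b_j(x_{A^c})}{2}. \tag{6}
$$
For fixed $A$ and $\varepsilon$, each of $x_A$ and $x_{A^c}$ is a translate of $x$ and hence is uniform. The triangle inequality therefore gives, for every $p\ge1$,
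$$
\|H\|_p\le\sum_{k=1}^n\frac1k\,\mathbb E_{|A|=k}\|R_A\|_p. \tag{7}
$$

For fixed $x$, orthogonality of the signs gives $\mathbb E_{|A|=k}\mathbb E_\varepsilon R_A^2=\frac kn|b(x)|^2$. Since $1\le p\le2$, Jensen's inequality yields
$$
\mathbb E_{|A|=k}\|R_A\|_p\le\Big(\mathbb E_x\big(\mathbb E_{|A|=k}\mathbb E_\varepsilon R_A^2\big)^{p/2}\Big)^{1/p}=\sqrt{\frac kn}\,\|b\|_p.
$$
The claim follows from (7), because $\sum_{k=1}^n(kn)^{-1/2}\le2$.

### 2.3. From $b$ to $R$

It remains to use the lower Khintchine inequality, whose classical proof we include. For fixed $x$, expanding the powers gives $\mathbb E_\varepsilon R^2=|b(x)|^2$ and $\mathbb E_\varepsilon R^4\le3|b(x)|^4$.

For $p\ge2$, Jensen's inequality gives $\|b\|_p\le\|R\|_p$.

For $1\le p\le2$, Hölder's inequality with $\lambda=p/(4-p)$ gives
$$
|b(x)|=(\mathbb E_\varepsilon R^2)^{1/2}\le(\mathbb E_\varepsilon|R|^p)^{\lambda/p}\big(3^{1/4}|b(x)|\big)^{1-\lambda}.
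$$
Rearranging and taking $L_p$ norms in $x$, we get
$$
\|b\|_p\le3^{1/p-1/2}\|R\|_p\le\sqrt3\,\|R\|_p. \tag{8}
$$
This completes the proof of the Theorem. $\blacksquare$

## 3. Complements

### (a) A smaller constant for $p>2$

In Section 2.1, replace the mean value bound by
$$
|u-u_j|\le r|B_j|\int_0^1(|H|+t|B|)^{r-1}\,dt.
$$
Then (3) and the inequalities of Minkowski and Hölder give
$$
\alpha^r\le r\int_0^1\big\|\,|B|\,(|H|+t|B|)^{r-1}\big\|_2\,dt\le r\int_0^1\beta(\alpha+t\beta)^{r-1}dt=(\alpha+\beta)^r-\alpha^r.
$$
Thus $2^{1/r}\alpha\le\alpha+\beta$, that is,
$$
\|H\|_p\le\frac{\|b\|_p}{4^{1/p}-1}\qquad(p\ge2).
$$
For $p>2$ this constant is strictly smaller than $p-1$, because $(1-1/p)^{p/2}>1/2$. It is asymptotic to $p/\ln4$ as $p\to\infty$.

### (b) The BMO estimate

Fix $x,\varepsilon_1,\dots,\varepsilon_k$, and apply (3) in the remaining signs to $u=H$ and $u_j=H-\varepsilon_jB_j$. This gives
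$$
\operatorname{Var}(H\mid x,\varepsilon_1,\dots,\varepsilon_k)\le\|B\|_\infty^2\le\|b\|_\infty^2,
$$
which is the endpoint estimate of [JLZZ, Theorem 1.4].

### (c) The constant at $p=1$

Collecting the terms of (6) that are evaluated at $x_A$ gives
$$
H=\frac12\sum_{k=0}^n\mathbb E_{|A|=k}\sum_{j=1}^nw_j(A)\,\varepsilon_jb_j(x_A),
$$
where $w_j(A)=1/k$ for $j\in A$ and $w_j(A)=1/(n-k)$ for $j\notin A$. The mean of $w_j(A)^2$ is $1/(k(n-k))$ for $0<k<n$, and $1/n^2$ for $k\in\{0,n\}$. So the argument of Section 2.2 replaces the constant $2$ by
$$
\frac1n+\frac12\sum_{k=1}^{n-1}\frac1{\sqrt{k(n-k)}}\le\frac12\int_0^n\frac{dt}{\sqrt{t(n-t)}}=\frac\pi2.
$$
Here we used that the integrand is convex on each interval $[k-\frac12,k+\frac12]$, and is at least $2/n$ on the two remaining intervals of length $\frac12$.

Szarek [Sz] proved that $|v|\le\sqrt2\,\mathbb E|\sum_j\varepsilon_jv_j|$ for all $v\in\mathbb R^n$. Using this in place of (8) gives $c_1=\pi/\sqrt2$, as in [JLZZ, Theorem 3.3].

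### (d) The constant for $1<p<2$

For an arbitrary $b:\mathbb Z_m^n\to\mathbb C^n$, let $Tb$ be the right side of (5), averaged over all orders. The estimate in (c) applies to any such $b$, so $\|Tb\|_1\le\frac\pi2\|b\|_1$. We claim that $\|Tb\|_2\le\|b\|_2$.

The contribution of $b_j$ to $Tb$ is $\varepsilon_j\,\mathbb E_\xi\, b_j\big(x+\sum_i\xi_i\varepsilon_ie_i\big)$. Here $\xi_i=1$ if $i$ precedes $j$ in the random order, $\xi_i=-1$ if $i$ follows $j$, and $\xi_j$ is an independent uniform sign.

Expand $b_j(x+\varepsilon)=\sum_Sa_{j,S}(x)\varepsilon^S$. For $j\in S$, the number of elements of $S$ that follow $j$ is uniform on $\{0,\dots,|S|-1\}$. Hence
$$
Tb=\sum_{|S|\text{ odd}}\Big(\frac1{|S|}\sum_{j\in S}a_{j,S\setminus\{j\}}(x)\Big)\varepsilon^S,
$$
and the claim follows from Cauchy–Schwarz and Parseval.

Put $\theta=2/p-1$. The Riesz–Thorin theorem for Hilbert-valued functions [BL, Theorems 4.1.2 and 5.1.2] states that $\|T\|_{p\to p}\le\|T\|_{1\to1}^{\theta}\|T\|_{2\to2}^{1-\theta}$. Together with (8), it gives
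$$
\|H\|_p\le\big(\pi\sqrt3/2\big)^{\theta}\|R\|_p.
$$
Since $(\pi\sqrt3/2)^\theta\le e^{2\theta}\le\frac{1+\theta}{1-\theta}=\frac1{p-1}$, this recovers the constant $1/(p-1)$ of [JLZZ, Theorem 2.5].
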